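\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\HAM}{\mathsf{HAM}}
\newcommand{\NAND}{\mathsf{NAND}}

\title{Sharp Thresholds for 2-Query Relaxed Locally Decodable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Relaxed Locally Decodable Code (RLDC) $C\colon\zo^n\to\Sigma^m$ has a decoder that reads a few symbols in order to find one message bit. It returns that bit with probability at least $c$ on a codeword, and the wrong bit with probability at most $s$ on a corrupted codeword. Block, Blocki, Cheng, Grigorescu, Li, Zheng, and Zhu (CCC 2023) proved that two queries force $m=2^{\Omega(n)}$ when $|\Sigma|=2$, $c=1$ and $s<1/2$. They asked what happens with imperfect completeness and over larger alphabets.

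We prove that $m=2^{\Omega(n)}$ for every constant alphabet and every adaptive 2-query decoder with $s\le c/|\Sigma|$. The ratio $1/|\Sigma|$ is optimal for every alphabet size: any larger ratio is achieved, for some constant $c$, at length $2^{O(\sqrt n)}$. The bound covers binary codes with the standard two-sided parameters $c=2/3$ and $s=1/3$.

For binary codes with perfect completeness we extend the exponential bound to every $s<1$. For non-adaptive decoders with perfect completeness we show that the bound stops holding at $s=(2+o(1))/\sqrt{|\Sigma|}$. In particular, the theorem of Block et al.\ does not extend to an alphabet of size $25$. Finally, over large constant alphabets, 2-query RLDCs with $s<c/2$ are equivalent to constant-query locally decodable codes, up to a polynomial change in length.
\end{abstract}

\section{Introduction}

A Locally Decodable Code (LDC) \cite{KT} encodes $n$ bits into $m$ symbols so that each message bit can be recovered with $q$ queries, even after a constant fraction of the symbols has been changed. For $q=2$ and a constant alphabet, the optimal length is $2^{\Theta(n)}$ \cite{KW,BRW}. For $q=3$ there are codes of length $\exp(n^{o(1)})$ \cite{Efr}, and the length must be $\widetilde\Omega(n^3)$ \cite{AGKM}.

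Ben-Sasson, Goldreich, Harsha, Sudan, and Vadhan \cite{BGHSV} allowed the decoder to give up on a corrupted word by returning $\bot$. With this relaxation they obtained constant query complexity and polynomial length.

\begin{definition}\label{def:rldc}
A map $C\colon\zo^n\to\Sigma^m$ is a $(q,\delta,c,s)$-RLDC if there is a randomized decoder $\Dec$, making at most $q$ queries and with outputs in $\{0,1,\bot\}$, such that for all $x\in\zo^n$ and $i\in[n]$:
\begin{enumerate}
\item (Completeness) $\Pr[\Dec(i,C(x))=x_i]\ge c$.
\item (Soundness) $\Pr[\Dec(i,y)=1-x_i]\le s$ for every $y$ with $\HAM(y,C(x))\le\delta m$.
\end{enumerate}
The decoder is \emph{non-adaptive} if its queries do not depend on earlier answers.
\end{definition}

Here $\HAM$ is Hamming distance. We write $r=|\Sigma|\ge2$, and we treat $r,q,c,s$ and $\delta>0$ as constants.

Answering a question of Gur and Lachish \cite{GL}, Block et al.\ \cite{BBC,BBC26} proved that $m=2^{\Omega(n)}$ when $q=r=2$, $c=1$ and $s<1/2$.\footnote{Their weak $(q,\delta,\alpha)$-RLDCs have $c=1$ and $s=1-\alpha$. They phrase soundness for words close to a unique codeword, but their proof uses it in the form above, which is also the form in \cite{GKMM,CLM,GGS}.} They left imperfect completeness and larger alphabets open. The first case matters because \cite{BGHSV,GL} require only $c=2/3$ and $s=1/3$. For general binary codes with those parameters, the lower bounds we know of are polynomial \cite{GGS}.

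Two later works go beyond \cite{BBC} for two queries. Grigorescu, Kumar, Manohar, and Mon \cite{GKMM} treat \emph{linear} codes, including larger fields and small completeness error. Cheng, Li, and Mao \cite{CLM} turn any non-adaptive RLDC with $c=1$ and $s<r^{-q}$ into a $q$-query LDC. For two queries this gives an exponential bound when $s<1/r^2$.

\subsection{Our results}

Our main theorem removes the restrictions on completeness and alphabet together, and finds the exact ratio $s/c$ up to which this is possible.

\begin{theorem}\label{thm:ratio}
The following hold for every alphabet size $r\ge2$.
\begin{enumerate}
\item[(a)] If $c>0$ and $s\le c/r$, then every adaptive $(2,\delta,c,s)$-RLDC has $m=2^{\Omega_{r,\delta,c}(n)}$.
\item[(b)] For every $\kappa>1/r$ there are constants $c,\delta>0$ and non-adaptive $(2,\delta,c,\kappa c)$-RLDCs with $m=2^{O(\sqrt n)}$.
\end{enumerate}
\end{theorem}

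For binary codes, the parameters $c=2/3$ and $s=1/3$ lie exactly on the boundary, which part (a) includes. Hence the exponential bound asked for by Gur and Lachish holds under their own two-sided definition.

For binary codes with perfect or nearly perfect completeness, we obtain the whole range of soundness errors.

\begin{theorem}\label{thm:binary}
Let $s<1$ and $c\ge1-e^{-200/(1-s)}$. Then every binary adaptive $(2,\delta,c,s)$-RLDC has $m=2^{\Omega_{\delta,s}(n)}$.
\end{theorem}

Over larger alphabets, perfect completeness leads to a different threshold.

\begin{theorem}\label{thm:sqrt}
Let $\sigma_r=2/\big(2+(1-1/r)(\sqrt r+1)\big)$.
\begin{enumerate}
\item[(a)] If $s<\sigma_r$, then every non-adaptive $(2,\delta,1,s)$-RLDC has $m=2^{\Omega_{r,\delta,s}(n)}$.
\item[(b)] If $p\le\sqrt r$ is a prime power and $s>2/p$, then for some $\delta>0$ there are non-adaptive $(2,\delta,1,s)$-RLDCs with $m=2^{O(\sqrt n)}$.
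\end{enumerate}
\end{theorem}

By the prime number theorem, both bounds are $(2+o(1))/\sqrt r$. Since $\sigma_3>1/2$, the theorem of Block et al.\ holds for ternary codes with non-adaptive decoders. Part (b) with $p=5$ shows that it fails for $r=25$.

One might still hope for a superpolynomial bound over every constant alphabet. This turns out to be equivalent to the same question for constant-query LDCs.

\begin{theorem}\label{thm:ldc}
\begin{enumerate}
\item[(a)] Every adaptive $(2,\delta,c,s)$-RLDC with $s<c/2$ is an LDC with constant query complexity and constant decoding radius.
\item[(b)] For every $\eps>0$, a binary LDC of length $N$ with constant query complexity and radius yields a non-adaptive $(2,\delta,1-\eps,\eps)$-RLDC of length $N^{O(1)}$ over a constant alphabet, for some constant $\delta>0$. There are also such codes with $c=1$, $s=\eps$ and length $\exp(n^{o(1)})$.
\end{enumerate}
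\end{theorem}

Our last theorem concerns the ``phase transition'' to polynomial length raised in \cite{BBC}.

\begin{theorem}\label{thm:three}
The following hold for binary codes with non-adaptive decoders.
\begin{enumerate}
\item[(a)] For some $\eps,\delta>0$ there are $(3,\delta,1,1-\eps)$-RLDCs of polynomial length.
\item[(b)] For some $\eps,\delta>0$ there are $(2,\delta,1/2+\eps,1/2-\eps)$-RLDCs of polynomial length.
\item[(c)] Every $(3,\delta,1,s)$-RLDC with $s<1/2$ becomes a 3-query LDC with constant radius once $O_{\delta,s}(\log m)$ message bits are fixed.
\end{enumerate}
\end{theorem}

Thus, if $c=1$ and any constant $s<1$ is allowed, the optimal binary length drops from exponential to polynomial exactly between two and three queries. Part (b) shows that $c>1/2>s$ alone does not force exponential length. Part (c) was known for linear codes \cite{GKMM} and for $s<1/8$ \cite{CLM}. Together with \cite{AGKM}, it gives $m=\widetilde\Omega(n^3)$.

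\subsection{Overview of techniques}

\paragraph{Hiding a message bit.}
The proof in \cite{BBC} examines the decoder's truth tables, which perfect completeness makes rigid. We begin with the code instead. If $m=2^{o(n)}$, then for most $i$ there is a small set $H$ such that no two positions outside $H$ say much about $x_i$. We take a random codeword $Y$ with $x_i=0$ and rewrite it on $H$ so that the decoder outputs $1$. In the analysis, every quadratic statistic of $Y$ outside $H$ may be evaluated on a random codeword $Z$ with $x_i=1$, where completeness applies.

\paragraph{Rewriting the hidden positions.}
Copy $Z$ into $H$ and add one common random shift to all the copied symbols. Every accepting path of the decoder keeps about a $1/r$ share of its probability, which gives $s\ge c/r-o(1)$. Two more attacks exclude equality. For Theorem~\ref{thm:binary}, we regard the rejecting paths as a weighted 2-SAT formula. We propagate the values outside $H$ along its implications by a damped random walk, and round at a random threshold.

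\paragraph{Short codes.}
Each construction has a data word, which is queried smoothly, and a proof word, which the adversary may replace entirely. For Theorem~\ref{thm:sqrt}(b), the data is a quadratic polynomial and a proof symbol describes its restriction to a line. For Theorem~\ref{thm:ratio}(b), a proof symbol names a color, which is compared with the color of a random ``active'' point. When the decoder tests the correct bit, an active colored point is usually alone. When it tests the wrong bit, such points come in large groups, and no color is shared by much more than $1/r$ of a group.

\section{Open Questions}

\paragraph{Adaptive decoders with perfect completeness.}
For large $r$, our results place the soundness threshold between $1/r$ and $(2+o(1))/\sqrt r$. We have not closed this gap.

\paragraph{The threshold for a given completeness.}
In Theorem~\ref{thm:ratio}(b), the constant $c$ tends to $0$ as $\kappa$ tends to $1/r$. We do not determine the threshold for each fixed $c<1$, even when $r=2$.

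\paragraph{The transition for $s<1/2$.}
The number of queries needed for binary codes of polynomial length remains open in this regime. By Theorem~\ref{thm:three}(c), three non-adaptive queries with $c=1$ would give 3-query LDCs of polynomial length.

\subsection{Further discussion about related work}

\paragraph{Lower bounds.}
Splitting positions into heavy and light ones goes back to \cite{KT}, and is used for RLDCs in \cite{GL,GKMM,CLM,GGS}. Copying another codeword into a small set is the attack of \cite{BBC}.\footnote{We do not use their theorem as a black box. Claim~4 of the 2022 version, which handles adaptivity, overlooks a case. A decoder may read $x_i\wedge x_{i'}$, check an answer $1$ against $x_{i'}$, and read $x_i$ after an answer $0$. Our proofs cover such decoders.} Independent resampling of the heavy positions is the attack of \cite{CLM}, to which \cite{BBC26} also attributes a variant for imperfect completeness and small soundness error. Lemma~\ref{lem:hide} restates the 2-query LDC bound \cite{KW,BRW}, with its known proof by matrix concentration. Theorem~\ref{thm:binary} is close in spirit to the bounds of Ben-Sasson, Harsha, Lachish, and Matsliah \cite{BHLM} for proofs of proximity in which two proof bits are read. Its rounding step is inspired by Zwick's algorithms for almost satisfiable formulas \cite{Zwi}.

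\paragraph{Constructions.}
Gur, Minzer, Weissenberg, and Zheng \cite{GMWZ} construct 3-query RLDCs of length $\widetilde O(n^2)$ with $s=1/3$ over a large constant alphabet. Our constructions borrow standard tools from probabilistically checkable proofs: line-versus-point checks, parallel repetition and gate-by-gate verification. Theorem~\ref{thm:three}(b) uses the Max-2-SAT gadget of \cite{GJS}.

\subsection{Organization}
Section~\ref{sec:pre} contains preliminaries. Section~\ref{sec:lb} proves the exponential lower bounds, and Section~\ref{sec:ub} gives the matching constructions. Sections~\ref{sec:ldc} and~\ref{sec:three} prove Theorems~\ref{thm:ldc} and~\ref{thm:three}.

\section{Preliminaries}\label{sec:pre}

We write $y_J$ for the restriction of $y$ to $J$. A $q$-query LDC with radius $\delta$ has a decoder that outputs $x_i$ with probability at least $2/3$ whenever $\HAM(y,C(x))\le\delta m$.

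For a fixed $i$, a non-adaptive decoder is a distribution over \emph{tests} $(Q,f)$, where $|Q|=q$ and the output is $f(y_Q)$. If $c=1$, every test in the support is correct on every codeword.

\paragraph{Decoders as quadratic polynomials.}
A \emph{literal} at position $j$ is an indicator function $y\mapsto\mathbf 1[y_j=a]$. For a fixed $i$, an adaptive 2-query decoder is a distribution over decision trees. After adding dummy queries, each tree has $r^2$ leaves and each path reads two distinct positions. Therefore
\begin{equation}\label{eq:poly}
P(y):=\Pr[\Dec(i,y)=1]=\sum_{u,v}w(u,v)\,u(y)v(y),
\end{equation}
where $u,v$ are literals at distinct positions, $w\ge0$ and $\sum w\le r^2$. The function $1-P$ has an expansion of the same kind.

Given $H\subseteq[m]$, call the positions in $H$ and their literals \emph{heavy}, and the others \emph{light}. Grouping the terms with two, one and no heavy literals gives
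\begin{equation}\label{eq:split}
P(y)=P_H(y)+\sum_{h\in H}p_{h,y_h}(y)+P_L(y),\qquad
p_{h,a}(y)=\sum_{v\text{ light}}w_{h,a,v}\,v(y).
\end{equation}
Put $w_h=\sum_{a,v}w_{h,a,v}$. Then $\sum_a p_{h,a}\le w_h$ and $\sum_h w_h\le r^2$.

We use three published results.

\begin{lemma}[{\cite[Theorem 4.6.1]{Tro}}]\label{lem:tropp}
Let $M_1,\dots,M_k$ be real symmetric $d\times d$ matrices of operator norm at most $\rho$. For independent uniform signs, $\E\,\lambda_{\max}(\sum_i\pm M_i)\le\rho\sqrt{2k\ln d}$.
\end{lemma}

\begin{lemma}[\cite{BGHSV}]\label{lem:bghsv}
For some constants $q$ and $\delta>0$ there are binary non-adaptive $(q,\delta,1,1/3)$-RLDCs of polynomial length.
\end{lemma}

\begin{lemma}[\cite{Efr}]\label{lem:efr}
There are binary codes of length $N=\exp(n^{o(1)})$ with a non-adaptive 3-query decoder that is always correct on codewords and reads each position with probability $O(1/N)$.
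\end{lemma}

\section{Lower Bounds for 2-Query RLDCs}\label{sec:lb}

\subsection{Hiding sets}

For an index $i$, let $Y$ and $Z$ be the encodings of independent uniform messages conditioned on $x_i=0$ and $x_i=1$, respectively.

\begin{definition}
A set $H\subseteq[m]$ is \emph{$\eta$-hiding} for $i$ if $Y_J$ and $Z_J$ have total variation distance at most $\eta$ for every $J\subseteq[m]\setminus H$ with $|J|\le2$.
\end{definition}

\begin{lemma}\label{lem:hide}
For any map $C\colon\zo^n\to\Sigma^m$, all but at most $2r^2\ln(mr)/(\delta\eta)^2$ indices have an $\eta$-hiding set of size at most $\delta m$.
\end{lemma}

\begin{proof}
Let $I$ be the set of exceptional indices. For $i\in I$, take a maximal family $\mathcal J_i$ of disjoint sets $J$ of size one or two on which the distance exceeds $\eta$. Its union is $\eta$-hiding, so $\sum_{J\in\mathcal J_i}|J|>\delta m$. For each $J\in\mathcal J_i$ there is a function $g_{i,J}\colon\Sigma^J\to\{\pm1\}$ with
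\[
\E_x\big[(-1)^{x_i}g_{i,J}(C(x)_J)\big]>\eta .
\]
Define a symmetric matrix $M_i$ indexed by $[m]\times\Sigma$. For $J=\{j,k\}\in\mathcal J_i$, put $g_{i,J}(a,b)$ in entry $((j,a),(k,b))$ and in its transpose. For $J=\{j\}\in\mathcal J_i$, put $g_{i,J}(a)$ in the diagonal entry $(j,a)$. All other entries are zero. Each row has at most $r$ nonzero entries, so $\|M_i\|\le r$.

Let $\psi_x$ be the unit vector with value $m^{-1/2}$ in each coordinate $(j,C(x)_j)$. Then $\psi_x^{\top}M_i\psi_x=\frac1m\sum_{J\in\mathcal J_i}|J|\,g_{i,J}(C(x)_J)$. By Lemma~\ref{lem:tropp},
\[
|I|\,\delta\eta\le\E_x\Big[\psi_x^{\top}\Big(\sum_{i\in I}(-1)^{x_i}M_i\Big)\psi_x\Big]\le r\sqrt{2|I|\ln(mr)}.\qedhere
\]
\end{proof}

In the rest of this section we suppose that some index $i$ has an $\eta$-hiding set $H$ with $|H|\le\delta m$. For a suitable constant $\eta$, we derive a contradiction. Lemma~\ref{lem:hide} then gives the desired bound
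\[
m\ge r^{-1}\exp\big(\delta^2\eta^2n/(2r^2)\big).
\]
We use two facts throughout. First, call a random word $W$ a \emph{forgery} if it always agrees with $Y$ outside $H$. Soundness gives $\E P(W)\le s$ for every forgery. Second, let $F$ be a nonnegative combination, of total weight at most $\omega$, of $[0,1]$-valued functions that each depend on at most two light positions. Then
\begin{equation}\label{eq:swap}
|\E F(Y)-\E F(Z)|\le\omega\eta .
\end{equation}

\subsection{Adaptive decoders over any alphabet}

In the notation of \eqref{eq:split}, define
\[
A=\E P_H(Z),\qquad B=\sum_h\E\,p_{h,Z_h}(Z),\qquad D=\E P_L(Z),\qquad
T_h=\E\sum_{a\ne Z_h}p_{h,a}(Z),
\]
and $T=\sum_hT_h$. Completeness gives $A+B+D\ge c$. Each of the next three claims analyzes one forgery.

\begin{claim}\label{cl:shift}
$s\ge(A+B+T)/r+D-r^2\eta$.
\end{claim}
\begin{proof}
Identify $\Sigma$ with $\mathbb Z_r$. Choose one uniform $\tau\in\mathbb Z_r$ and set $W_h=Z_h+\tau$ for all $h\in H$. The event $\tau=0$ shows that $\E P_H(W)\ge A/r$. Each $W_h$ is uniform and independent of $Y$. Hence the other terms of \eqref{eq:split} have expectation $\frac1r\sum_{h,a}\E p_{h,a}(Y)+\E P_L(Y)$. Now apply \eqref{eq:swap}.
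\end{proof}

\begin{claim}\label{cl:copy}
$s\ge A+D+B^2/r^2-r^2\eta$.
\end{claim}
\begin{proof}
Set $W_H=Z_H$, so that $\E P_H(W)=A$. Let $\beta_{h,a,v}=\Pr[Z_h=a,\ v(Z)=1]$. By independence,
\[
\Pr[W_h=a,\ v(W)=1]=\Pr[Z_h=a]\cdot\E v(Y)\ge\beta_{h,a,v}^2-\eta .
\]
Since $\sum w_{h,a,v}\beta_{h,a,v}=B$, Cauchy--Schwarz gives $\sum w_{h,a,v}\beta_{h,a,v}^2\ge B^2/r^2$. Apply \eqref{eq:swap} to $P_L$. Each term loses at most $\eta$ times its weight, so the total loss is at most $r^2\eta$.
\end{proof}

\begin{claim}\label{cl:greedy}
$s\ge B-r^2\eta-r\sqrt{2T+r^2\eta}$.
\end{claim}
\begin{proof}
Let $W_h$ be a symbol $a$ that maximizes $p_{h,a}(Y)$. Then $s\ge\sum_h\E\max_ap_{h,a}(Y)$. Put $S_h=\sum_ap_{h,a}$ and $G_h=\sum_{a\ne a'}p_{h,a}p_{h,a'}$. We have
\[
G_h=S_h^2-\sum_ap_{h,a}^2\ge S_h\big(S_h-\max_ap_{h,a}\big)\ge\big(S_h-\max_ap_{h,a}\big)^2,
\]
so $\max_ap_{h,a}\ge S_h-\sqrt{G_h}$. On the word $Z$,
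\[
G_h(Z)\le S_h(Z)^2-p_{h,Z_h}(Z)^2\le2w_h\big(S_h(Z)-p_{h,Z_h}(Z)\big).
\]
The polynomial $G_h$ has total weight at most $w_h^2$. Hence \eqref{eq:swap} gives $\E G_h(Y)\le w_h(2T_h+w_h\eta)$. It also gives $\sum_h\E S_h(Y)\ge B-r^2\eta$. The claim follows because, by Jensen's inequality and Cauchy--Schwarz,
\[
\sum_h\E\sqrt{G_h(Y)}\le\sum_h\sqrt{w_h}\sqrt{2T_h+w_h\eta}\le r\sqrt{2T+r^2\eta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}(a)]
Take $\eta=c^4/(1000r^9)$. Since $s\le c/r$, Claim~\ref{cl:shift} gives $T\le r^3\eta$. Since $s\le c/2$, Claim~\ref{cl:copy} gives $A+D\le c/2+r^2\eta$, and so $B\ge c/3$. Adding Claims~\ref{cl:copy} and~\ref{cl:greedy},
\[
c\ge2s\ge c+\frac{c^2}{9r^2}-2r^2\eta-r\sqrt{3r^3\eta}.
\]
The two subtracted terms sum to less than $0.06\,c^2/r^2$, which is a contradiction.
\end{proof}

\subsection{Binary codes with any soundness error}

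Let $r=2$, and put $\gamma=1-s$, $\eta=e^{-200/\gamma}$ and $\Lambda=64/\gamma$. In this subsection $w$ denotes the weights of the complementary probability
\[
R(y)=1-P(y)=\sum_{u,v}w(u,v)\,u(y)v(y).
\]
We make $w$ symmetric by averaging $w(u,v)$ with $w(v,u)$. Then $\sum w\le4$, and completeness gives $\E R(Z)\le\eta$. Write $\bar u=1-u$ and $d(u)=\sum_v(w(u,v)+w(\bar u,v))$. Thus $d(u)=d(\bar u)$ and $\sum_ud(u)\le8$.

Consider the following random walk on literals. It stops when it is at a light literal. From a heavy literal $u$, it moves to $v$ with probability $w(\bar u,v)/(2d(u))$, and dies with the remaining probability. If $d(u)=0$, it dies at once. Let $\phi_y(u)$ be the probability that the walk from $u$ stops at a light literal that is true in $y$. As a function of $y$, this is a nonnegative combination of light literals with total weight at most $1$. It satisfies
\begin{equation}\label{eq:walk}
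\phi_y(u)=u(y)\quad(u\text{ light}),\qquad
2d(u)\phi_y(u)=\sum_vw(\bar u,v)\phi_y(v)\quad(u\text{ heavy}).
\end{equation}
We measure the conflicts created by this propagation with
\[
K_1(y)=\sum_{u\text{ heavy}}d(u)\phi_y(u)\phi_y(\bar u),\qquad
K_2(y)=\sum_{u\text{ light}}\sum_vw(u,v)\,u(y)\phi_y(v).
\]

\begin{claim}\label{cl:conflict}
$\E K_1(Y)\le10\eta$ and $\E K_2(Y)\le6\eta$.
\end{claim}
\begin{proof}
Fix a word $z$. Let $F$ be the sum of $d(u)\phi_z(u)$ over the heavy literals $u$ that are false in $z$. Expand $2F$ by \eqref{eq:walk}, and split the sum according to $v$. The true literals $v$ contribute at most $R(z)$, because $\bar u$ is also true. The false light literals contribute nothing. The false heavy literals contribute at most $F$, because $\sum_uw(\bar u,v)\le d(v)$. Hence $2F\le R(z)+F$, that is, $F\le R(z)$.

One of $u,\bar u$ is false, so $K_1(z)\le2F\le2R(z)$. The same split according to $v$ gives $K_2(z)\le R(z)+F\le2R(z)$. Therefore $\E K_1(Z)$ and $\E K_2(Z)$ are at most $2\eta$. Both $K_1$ and $K_2$ are quadratic in the light literals, with total weights at most $8$ and $4$. The claim follows from \eqref{eq:swap}.
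\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Choose $\theta$ uniformly in $[0,\Lambda]$, and call a literal $u$ \emph{forced} if $\phi_Y(u)\ge e^{-\theta}$. Define a word $W$ as follows. At a position with exactly one forced literal, make that literal true. At every other position, copy $Z$. A light literal is forced exactly when it is true in $Y$, so $W$ is a forgery.

We bound $\E R(W)$ by dividing the pairs $(u,v)$ that are true in $W$ into three cases.

\emph{Case 1: one of the two positions has both literals forced.} Such a position is heavy. The pairs that touch the position of a literal $u$ have total weight $d(u)+d(\bar u)$. So this case contributes at most $e^{2\Lambda}K_1(Y)$.

\emph{Case 2: neither position has a forced literal.} The pair is then true in $Z$, so this case contributes at most $R(Z)$.

\emph{Case 3: all other pairs.} After possibly exchanging $u$ and $v$, which costs a factor of $2$, the literal $v$ is forced and $\bar u$ is not. The pairs with $u$ light contribute at most $e^{\Lambda}K_2(Y)$. Now fix $Y$ and a heavy $u$. If $\phi_Y(\bar u)=0$, then by \eqref{eq:walk} no $v$ with $w(u,v)>0$ is forced. Otherwise, using $\ln t\le t$,
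\[
\sum_vw(u,v)\Pr_\theta\big[\phi_Y(\bar u)<e^{-\theta}\le\phi_Y(v)\big]
\le\sum_vw(u,v)\frac{\phi_Y(v)}{\Lambda\,\phi_Y(\bar u)}=\frac{2d(u)}{\Lambda}.
\]
The sum of these bounds over $u$ is at most $16/\Lambda$.

By Claim~\ref{cl:conflict} and the inequality $\eta\le e^{-3\Lambda}$,
\[
\E R(W)\le10\eta e^{2\Lambda}+\eta+12\eta e^{\Lambda}+\frac{32}{\Lambda}
\le23e^{-\Lambda}+\frac{32}{\Lambda}\le\frac{55}{\Lambda}<\gamma .
\]
Thus $\E P(W)>s$, which is a contradiction.
\end{proof}

\subsection{Non-adaptive decoders with perfect completeness}

For a random set $U\subseteq\Sigma$ and an independent copy $U'$, let
\[
\Phi(U)=\E\frac{|U\cap U'|}{\sqrt{|U|\,|U'|}},
\]
where $0/0=0$. This number depends only on the distribution of $U$.

\begin{lemma}\label{lem:sets}
We always have $\Phi(U)\le\max_a\Pr[a\in U]$. If some $a_0$ lies in $U$ with probability $1$, then $\Phi(U)\ge2/(\sqrt r+1)$.
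\end{lemma}
\begin{proof}
The AM--GM inequality and symmetry give $\Phi(U)\le\E[\,|U\cap U'|/|U|\,]$. Conditioned on a nonempty $U$, this expectation is the average of $\Pr[a\in U']$ over $a\in U$. This proves the first statement.

For the second, $\Phi(U)$ is the squared norm of the vector $\E[\mathbf 1_U/\sqrt{|U|}]$. Coordinate $a_0$ of this vector is $t=\E|U|^{-1/2}\in(0,1]$. By Jensen's inequality, the other $r-1$ coordinates sum to $\E|U|^{1/2}-t\ge1/t-t\ge0$. Hence
\[
\Phi(U)\ge t^2+\frac{(1/t-t)^2}{r-1}=\frac{rt^2+t^{-2}-2}{r-1}\ge\frac{2\sqrt r-2}{r-1}=\frac2{\sqrt r+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}(a)]
Take $\eta=(\sigma_r-s)/2$ and put $\beta=2/(\sqrt r+1)$. Call a test \emph{mixed} if it reads one heavy and one light position. Let $\lambda$ be the probability of a mixed test.

First set $W_H=Z_H$. A test on two heavy positions always outputs $1$. A test on two light positions does so with probability at least $1-\eta$. A mixed test with light position $j$ outputs $1$ whenever $Y_j=Z_j$. This event has probability at least $\sum_a\Pr[Z_j=a]^2-\eta\ge1/r-\eta$. Therefore
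\begin{equation}\label{eq:na1}
s+\eta\ge1-\lambda(1-1/r).
\end{equation}

Next, condition on a mixed test $(\{h,j\},f)$ with a given heavy position $h$. For a fixed word $y$, this defines a random set $U_h(y)=\{a:f(a,y_j)=1\}$. By perfect completeness, $U_h(Z)$ always contains $Z_h$. Also, $y\mapsto\Phi(U_h(y))$ is an average of $[0,1]$-valued functions of at most two light positions. Lemma~\ref{lem:sets} and \eqref{eq:swap} give
\[
\E_Y\max_a\Pr[a\in U_h(Y)]\ge\E_Y\Phi(U_h(Y))\ge\E_Z\Phi(U_h(Z))-\eta\ge\beta-\eta .
\]
The forgery that places a maximizing symbol at each $h$ therefore shows that
\begin{equation}\label{eq:na2}
s+\eta\ge\lambda\beta .
\end{equation}
Eliminating $\lambda$ from \eqref{eq:na1} and \eqref{eq:na2} gives $s+\eta\ge\beta/(\beta+1-1/r)=\sigma_r$, which is a contradiction.
\end{proof}

\section{Subexponential 2-Query RLDC Constructions}\label{sec:ub}

All our codes are assembled with the following lemma. A decoder that reads a symbol of the wrong format returns $\bot$.

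\begin{lemma}\label{lem:tables}
Suppose each message $x$ has a \emph{data word} $\Delta(x)\in\Sigma^N$ and a \emph{proof word} $\Pi(x)\in\Sigma^{N'}$. Suppose a non-adaptive $q$-query algorithm, on input $i$ and $(\Delta(x),\Pi(x))$, outputs $x_i$ with probability at least $c$. Assume one of the following.
\begin{enumerate}
\item[(i)] For every $\pi$ and every $y$ with $\HAM(y,\Delta(x))\le\delta_0N$, it outputs $1-x_i$ on $(y,\pi)$ with probability at most $s$.
\item[(ii)] The same holds for every $\pi$ and for $y=\Delta(x)$. Moreover, it makes one data query, which hits each position with probability at most $K/N$.
\end{enumerate}
Then for every $\xi>0$ there is a non-adaptive $(q,\delta,c,s+2\xi)$-RLDC of length at most $N+2N'$, where $\delta>0$ depends only on $\xi$ and on $\delta_0$ or $K$.
\end{lemma}
\begin{proof}
Condition (ii) implies (i) with $\delta_0=\xi/K$ and $s+\xi$ in place of $s$. Encode $x$ by $\Pi(x)$ and $\lceil N'/N\rceil$ copies of $\Delta(x)$, and run the algorithm on a random copy. The copies fill at least half of the codeword. With $\delta=\xi\delta_0/2$, Markov's inequality shows that the chosen copy has more than $\delta_0N$ errors with probability at most $\xi$.
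\end{proof}

\paragraph{A quadratic encoding.}
Let $d=\lceil\sqrt n\rceil$, and arrange $x$ as a $d\times d$ matrix, padded with zeros. Over a finite field $\F$, define $f_x(z)=\sum_{a,b}x_{ab}z_az_{d+b}$ for $z\in\F^{2d}$. For $i=(a,b)$, let $v_i$ be the vector with ones in coordinates $a$ and $d+b$ and zeros elsewhere. For every $z$, the polynomial $t\mapsto f_x(z+tv_i)$ has degree at most two, and its coefficient of $t^2$ is $f_x(v_i)=x_i$.

\subsection{Perfect completeness}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}(b)]
Let $\F=\F_p$, and fix a monic irreducible quadratic $g\in\F[t]$. Write
\[
f_x(z+tv_i)=x_i\,g(t)+\ell_{i,z}(t),\qquad\deg\ell_{i,z}\le1 .
\]
The data word is the table of $f_x$. The proof word lists all the polynomials $\ell_{i,z}$, each of which is one of $p^2\le r$ symbols. Both words have length $2^{O(\sqrt n)}$.

The decoder chooses uniform $z\in\F^{2d}$ and $t\in\F$. It reads the proof symbol $\ell$ at $(i,z)$ and the data symbol $a$ at $z+tv_i$. If $a-\ell(t)=b\,g(t)$ for some $b\in\zo$, it outputs $b$. Otherwise it outputs $\bot$. Since $g(t)\ne0$, the bit $b$ is unique, and the decoder is always correct on intact words.

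Now let the data be intact and the proof arbitrary. The output is $b\ne x_i$ only if $t$ is a root of $(x_i-b)g+\ell_{i,z}-\ell$. This polynomial has degree two and does not depend on the choice of $t$. So the error probability is at most $2/p$. The data query is uniform, and Lemma~\ref{lem:tables}(ii) completes the proof.
\end{proof}

\subsection{The optimal ratio}

We first extract a binary parity code from the quadratic encoding over $\F_4$. Fix an $\F_2$-linear map $L\colon\F_4\to\F_2$ with $L(1)=1$. Let $C_0(x)$ list the bits $L(t f_x(z))$ for $z\in\F_4^{2d}$ and $t\in\F_4^*$. Its length is $N=2^{O(\sqrt n)}$. Over $\F_4^*$ we have $\sum t=\sum t^2=0$ and $\sum t^3=1$, so $\sum_{t\ne0}t f_x(z+tv_i)=x_i$.

Choose a uniform $z$ and a uniform ordering $t_1,t_2,t_3$ of $\F_4^*$, and put $j_a=(z+t_av_i,t_a)$. We call $(j_1,j_2,j_3)$ a \emph{random triple for $i$}. Each $j_a$ is a uniform position, and
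\begin{equation}\label{eq:xor}
C_0(x)_{j_1}\oplus C_0(x)_{j_2}\oplus C_0(x)_{j_3}=x_i .
\end{equation}

\paragraph{Encoding.}
Let $k$ be a large constant and $\lambda=1.9^{-k}$. An \emph{experiment} for $i$ consists of the following random choices.
\begin{enumerate}
\item A uniform bit $b$.
\item For each $\ell\in[k]$, an independent random triple $(j_{\ell1},j_{\ell2},j_{\ell3})$ for $i$, and an independent uniform mask $(e_{\ell1},e_{\ell2},e_{\ell3})\in\zo^3$ of parity $1\oplus b$.
\item A partial coloring of $[3]^k$. Independently, each point is colored with probability $\lambda$, and then receives a uniform color from $\Sigma$.
\end{enumerate}
Define a $k\times3$ matrix by $g_{\ell a}=C_0(x)_{j_{\ell a}}\oplus e_{\ell a}$. A point $\alpha\in[3]^k$ is \emph{active} if $g_{\ell\alpha_\ell}=1$ for all $\ell$.

The data word has one position for each sequence $(j_\ell,e_\ell)_{\ell\le k}\in([N]\times\zo)^k$. That position holds the bit $\prod_\ell(C_0(x)_{j_\ell}\oplus e_\ell)$. The proof word has one position for each $i$ and each experiment. It holds the color of the first active colored point, or an arbitrary symbol if there is none. Both lengths are $O_{k,r}(nN^{3k})=2^{O(\sqrt n)}$.

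\paragraph{Decoding.}
The decoder samples an experiment and an independent uniform point $\alpha$. It reads the data position $(j_{\ell\alpha_\ell},e_{\ell\alpha_\ell})_{\ell\le k}$, which is uniform, and the proof symbol of the experiment. It outputs $b$ if the data symbol is $1$ and $\alpha$ is colored with the proof symbol. Otherwise it outputs $\bot$.

\begin{proof}[Proof of Theorem~\ref{thm:ratio}(b)]
Fix $x$ and $i$, and put $c_0=\lambda2^{-k-1}$. By \eqref{eq:xor}, given $b$, the rows of $g$ are independent and uniform among the vectors of one parity. That parity is odd if $b=x_i$ and even otherwise.

\emph{Completeness.} With probability $c_0$, we have $b=x_i$ and $\alpha$ is active and colored. Condition on this event and on $\alpha$. Each row is now $(1,1,1)$ or a unit vector, independently and with equal probability. So there are $3^X$ active points, where $X\sim\mathrm{Bin}(k,1/2)$. The decoder outputs $x_i$ unless another active point is colored. That has probability at most
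\[
\Pr[X>0.55k]+(3^{0.55}/1.9)^k,
\]
which tends to $0$ as $k$ grows, since $3^{0.55}<1.84$. The completeness is thus at least $(1-o_k(1))c_0$.

\emph{Soundness.} Let the data be intact and the proof arbitrary. An error requires $b\ne x_i$. In that case, with probability $(3/4)^k$ every row has weight two, and exactly $2^k$ points are active. Otherwise no point is active. Condition on a matrix of the first kind. Let $X_a$ count the active points of color $a$, and put $\mu=\lambda2^k$. Each $X_a$ has mean $\mu/r$ and variance at most $\mu/r$, so
\[
\E\max_aX_a\le\frac\mu r+\E\Big(\sum_a(X_a-\mu/r)^2\Big)^{1/2}\le\frac\mu r+\sqrt\mu .
\]
The proof symbol does not depend on $\alpha$. Hence the error probability is at most
\[
\frac12\Big(\frac34\Big)^k3^{-k}\Big(\frac\mu r+\sqrt\mu\Big)=c_0\Big(\frac1r+\frac1{\sqrt\mu}\Big).
\]
Since $\mu=(2/1.9)^k\to\infty$, the ratio of our two bounds is less than $\kappa$ for a large constant $k$. Lemma~\ref{lem:tables}(ii), with a small enough $\xi$, completes the proof.
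\end{proof}

\section{2-Query RLDCs and Constant-Query LDCs}\label{sec:ldc}

\begin{proof}[Proof of Theorem~\ref{thm:ldc}(a)]
Fix $i$ and put $\gamma=c-2s>0$. The \emph{load} of a position is the total weight of the terms of \eqref{eq:poly} that involve it. The loads sum to at most $2r^2$. Let $H$ be the set of positions of load more than $2r^2/(\delta m)$, so that $|H|\le\delta m$. Using \eqref{eq:split}, define
\[
V(y)=P_L(y)+\sum_{h\in H}\max_ap_{h,a}(y).
\]
If $x_i=0$, then placing the maximizing symbols on $H$ shows that $V(C(x))\le s=c/2-\gamma/2$. If $x_i=1$, then copying $C(x)_H$ into the encoding of the zero message shows that $P_H(C(x))\le s$. In this case $V(C(x))\ge c-s=c/2+\gamma/2$.

The function $V$ ignores heavy positions, and changing a light position changes $V$ by at most its load. So a $\gamma\delta/(8r^2)$ fraction of errors changes $V$ by at most $\gamma/4$. It suffices to estimate $V(y)$ to within $\gamma/5$ and compare the estimate with $c/2$.

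To estimate $P_L(y)$, sample its terms in proportion to their weights. The rest of $V(y)$ equals $(\sum_hw_h)\,\E_h[\max_ap_{h,a}(y)/w_h]$, where $h$ is drawn in proportion to $w_h$. Sample constantly many $h$. For each of them, estimate the $r$ numbers $p_{h,a}(y)/w_h$ by sampling terms. All sampled variables lie in $[0,1]$, and all total weights are at most $r^2$. By Hoeffding's inequality and a union bound, $O_{r,\gamma}(1)$ queries give the required accuracy with probability $2/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldc}(b)]
Let $C_0$ be the LDC, with radius $\delta_0$. By querying its whole decision tree, we may assume that its decoder is non-adaptive, with a constant number $q$ of queries. We smooth it as in \cite{KT}. At most $\delta_0N$ positions are read with probability more than $q/(\delta_0N)$. Treat their values as $0$, and make a uniform dummy query in their place. The new decoder is correct on codewords with probability at least $2/3$. Each of its queries hits any given position with probability at most $K/N$, where $K=q/\delta_0+1$.

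Let $k$ be a large odd constant. The data word lists all $k$-tuples of bits of $C_0(x)$, and the proof word lists all $qk$-tuples. Sample $k$ independent runs of the smooth decoder, and read all their answers with one proof query. Choose one of the $q$ queries uniformly from each run, and read these $k$ bits with one data query. If the two symbols disagree, output $\bot$. Otherwise output the majority of the $k$ runs.

Except with probability $e^{-\Omega(k)}$, at least $0.6k$ runs are correct on the true answers. This proves completeness $1-e^{-\Omega(k)}$. On the same event, a proof symbol with the wrong majority must alter at least $k/10$ runs. It agrees with intact data with probability at most $(1-1/q)^{k/10}$. The data query hits each position with probability at most $K^k/N^k$, so Lemma~\ref{lem:tables}(ii) applies.

If we start from Lemma~\ref{lem:efr}, no smoothing is needed and every run is correct on the true answers. This gives $c=1$ and length $\exp(n^{o(1)})$.
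\end{proof}

\section{The Transition to Polynomial Length}\label{sec:three}

\begin{proof}[Proof of Theorem~\ref{thm:three}(a)]
The data word is the code $C_0(x)$ of Lemma~\ref{lem:bghsv}. For each $i$ and each of the polynomially many tests $(Q,f)$ of its decoder, the proof word contains a table
\[
\pi(g,e)=g(C_0(x)_Q)\oplus e\,x_i\qquad(g\colon\zo^Q\to\zo,\ e\in\zo).
\]
Let $\mathrm{pr}_j$ be the projection to coordinate $j\in Q$, and let $y$ be the received data. The new decoder samples $(Q,f)$. It then outputs a uniformly chosen expression from the following list, where $g,g'$ and $j$ take all possible values:
\begin{gather*}
\pi(g,0)\oplus\pi(g,1),\qquad \pi(\mathrm{pr}_j,1)\oplus y_j,\qquad
\pi(\NAND(g,g'),1)\oplus\NAND(\pi(g,0),\pi(g',0)),\\
\pi(\mathbf 1[f=1],0),\qquad\pi(\mathbf 1[f\ne0],0).
\end{gather*}
The list has constant size $K$. Each expression reads at most three bits and equals $x_i$ on intact words.

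Suppose all the expressions equal the same bit $b$. Every Boolean function is built from projections by $\NAND$ gates, so the first line implies by induction that $\pi(g,0)=g(y_Q)$ for all $g$. The second line then gives $f(y_Q)=b$. If $y$ is within the decoding radius of $C_0(x)$, then $f(y_Q)\ne1-x_i$ with probability at least $2/3$. In that case some expression equals $x_i$. So the soundness error is at most $1-2/(3K)$, and Lemma~\ref{lem:tables}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}(b)]
For literals $u_1,u_2,u_3$ and an auxiliary bit $z$, the gadget of \cite{GJS} consists of the ten clauses
\[
z,\qquad u_a,\quad u_a\vee\bar z\quad(1\le a\le3),\qquad\bar u_a\vee\bar u_{a'}\quad(1\le a<a'\le3).
\]
The best choice of $z$ satisfies exactly seven clauses if some $u_a$ is true, and exactly six otherwise.

The data word is the code from part (a), with soundness error $1-\eps_1$. For each triple of positions $Q$ and each $\alpha\in\zo^3$, the proof word stores the best auxiliary bit for the 3-clause ``$y_Q\ne\alpha$''. The decoder samples a test $(Q,f)$, a uniform bit $b$ and a uniform $\alpha$. If $f(\alpha)=b$, it outputs $b$ with probability $7/10$. If not, it outputs $b$ when a random clause of the gadget for $(Q,\alpha)$ is satisfied. In all other cases it outputs $\bot$.

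This takes two queries and has completeness $c_1=7/20$. Given $b=1-x_i$, we have $\alpha=y_Q$ and $f(\alpha)\ne b$ with probability at least $\eps_1/8$. So the soundness error is at most $s_1=7/20-\eps_1/160$, whatever the proof word is.

Finally, append $x$ to the proof word. With probability $\lambda$, let the decoder simply output the stored bit $x_i$. The parameters become $c=\lambda+(1-\lambda)c_1$ and $s=\lambda+(1-\lambda)s_1$. Choose $\lambda\in(0,1)$ with $c+s=1$. Then $c>1/2>s$, and Lemma~\ref{lem:tables}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}(c)]
Put $\gamma=1/2-s$ and $\eta=\gamma/4$. By Lemma~\ref{lem:hide}, all but $O_{\delta,s}(\log m)$ indices $i$ have an $\eta$-hiding set of size at most $\delta m/2$. Fix such an $i$. Add to its hiding set all positions read with probability more than $6/(\delta m)$. The resulting set $H$ is $\eta$-hiding and has size at most $\delta m$.

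Consider the forgery with $W_H=Z_H$. We claim that every test that reads a heavy position outputs $1$ with probability at least $1/2-2\eta$. If the test reads at most one light position, then $Y$ and $Z$ agree there with probability at least $1/2-\eta$, and the claim follows.

Otherwise the test reads one heavy position $h$ and a light pair $J$. For each $\ell$ in the support of $Z_J$, choose a bit $g(\ell)$ with $f(g(\ell),\ell)=1$. If $\ell$ is also in the support of $Y_J$, perfect completeness gives $f(1-g(\ell),\ell)=0$. Hence $Z_h=g(Z_J)$ except with probability $\eta$. For an independent copy $Z'$ of $Z$,
\[
\Pr[f(Z_h,Y_J)=1]\ge\Pr[f(Z_h,Z'_J)=1]-\eta\ge\Pr[g(Z_J)=g(Z'_J)]-2\eta\ge\tfrac12-2\eta .
\]
This proves the claim.

Let $\lambda$ be the probability that all three queries are light. Soundness gives $s\ge(1-\lambda)(1/2-2\eta)$, so $\lambda\ge\gamma$. Condition the decoder on this event. It is still always correct on codewords, and it reads each position with probability at most $6/(\gamma\delta m)$. So it recovers $x_i$ with probability at least $2/3$ from a $\gamma\delta/18$ fraction of errors. Fixing the exceptional message bits gives the required LDC.
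\end{proof}

\end{document}
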